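\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{NB}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ge}{\mathbb G}
\newcommand{\bbb}{\mathbb B}
\newcommand{\tbbb}{\tilde{\mathbb B}}
\newcommand{\pr}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\tg}{\tilde g}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\bar X}
\newcommand{\bZ}{\bar Z}
\newcommand{\hV}{\hat V}
\newcommand{\hn}{\hat\nabla}
\newcommand{\nv}{\nabla_{\mathfrak v}}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
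\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dil}{dil}

\title{The optimal coupling rate of Brownian motions on free, step 2 Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast two subRiemannian Brownian motions can be coupled on the free, step $2$ Carnot group $\Ge_n$, uniformly in the rank $n$, the time and the starting points. Suppose that the starting points differ by $v$ horizontally and by $\zeta$ vertically. Up to a factor $1+O(n^{-1/2})$, the smallest possible probability of not being coupled at time $t$ is the total variation distance between two standard Gaussian laws whose means are at distance $\sqrt{n(|v|^2/t+2\|\zeta\|_2^2/t^2)}$. A single successful coupling attains this smallest probability at all times. The best constants in the bound $C_1|v|/\sqrt t+C_2\|\zeta\|_2/t$ are therefore equivalent to $\sqrt{n/(2\pi)}$ and $\sqrt{n/\pi}$. The proof compares the logarithmic derivatives of the heat kernel with those of an explicit determinant. We also bound the probability of leaving a domain before coupling, with the optimal powers of $n$, and we deduce gradient inequalities.
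\end{abstract}

\section{Introduction}
\subsection{Motivation}
The coupling method reduces regularity estimates for a heat semi-group to the study of one random time. Let $(\bbb_t,\tbbb_t)_t$ be a coupling of two Brownian motions started at $g$ and $\tg$, and let $\mu_t^g$, $\mu_t^{\tg}$ be their laws at time $t$. The coupling time $\tau:=\inf\{t\geq0\,|\,\bbb_s=\tbbb_s\ \forall s\geq t\}$ satisfies
\begin{equation}\label{eq:Aldous}
d_{TV}(\mu_t^g,\mu_t^{\tg}):=\sup_A|\mu_t^g(A)-\mu_t^{\tg}(A)|\leq\pr(\tau>t).
\end{equation}
One calls the coupling successful if $\tau<\infty$ a.s., and maximal if \eqref{eq:Aldous} is an equality for every $t>0$. In Euclidean space the reflection coupling is maximal. Its rate is $2\Phi(|g-\tg|/(2\sqrt t))-1$, where $\Phi$ is the standard Gaussian distribution function. We look for the analogue of this formula when the Brownian motion carries all its L\'evy areas.

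Successful co-adapted couplings of the areas go back to Ben Arous, Cranston and Kendall \cite{BCK} and to Kendall \cite{Kendall}. On the Heisenberg group, Banerjee, Gordina and Mariano \cite{BGM} showed that such couplings cannot have the right decay in $t$, and they built a non co-adapted one that does. Luo and Neel \cite{LN} then found a maximal coupling for two points of the same vertical fiber.

For the free group $\Ge_n$ of rank $n$, B\'en\'efice \cite[Theorem 1.1]{Ben} constructed a successful coupling such that
\begin{equation}\label{eq:rate}
\pr(\tau>t)\leq C_1\frac{|v|}{\sqrt t}+C_2\frac{\|\zeta\|_2}{t},
\end{equation}
where $v$ and $\zeta$ are the horizontal and vertical displacements between the starting points. There $C_1$ and $C_2$ are of order $n^2$, and $t$ must exceed a quantity of order $n^2|v|^2$. With a coupling at a fixed time, Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} obtained the same bound for the total variation distance, with $C_1$ of order $n$ and $C_2$ of order $\sqrt n$. On the analytic side, Baudoin and Bonnefont \cite{BB} computed the horizontal Fisher information of the heat kernel, from which an upper bound of order $\sqrt n$ for the horizontal term can be derived. The lower bounds in \cite{Ben} come from projections on the Heisenberg group and do not grow with $n$. To our knowledge, neither the true order of the constants nor the shape of the optimal rate had been identified.

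\subsection{Main results}
For $x,y\in\R^n$, write $x\odot y:=xy^\top-yx^\top$ and let $|x|$ be the Euclidean norm. For a skew-symmetric matrix $z\in\so(n)$, set $\|z\|_2^2:=\sum_{i<j}z_{ij}^2=\frac12\|z\|_{HS}^2$.

\begin{defi}
For $n\geq2$, $\Ge_n$ is the set $\R^n\times\so(n)$ with the product
\[(x,z)\star(x',z')=\Big(x+x',\,z+z'+\tfrac12x\odot x'\Big).\]
The Brownian motion started at $g$ is $\bbb_t=g\star\big(X_t,\frac12\int_0^tX_s\odot dX_s\big)$, where $X$ is a standard Brownian motion on $\R^n$ started at $0$.
\end{defi}

Throughout, $c$ and $C$ denote positive universal constants. Their values may change from line to line.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $g,\tg\in\Ge_n$. Write $g^{-1}\star\tg=(v,\zeta)$ and
\[\rho_t:=\sqrt{n\left(\frac{|v|^2}{t}+\frac{2\|\zeta\|_2^2}{t^2}\right)}.\]
There is a successful and maximal coupling of the Brownian motions started at $g$ and $\tg$ such that, for all $t>0$,
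\begin{equation}\label{eq:twosided}
c\,(\rho_t\wedge1)\leq\pr(\tau>t)\leq\frac{\sqrt n}{2}\sqrt{\frac{|v|^2}{t}+\frac{4\|\zeta\|_2^2}{t^2}}
\end{equation}
and
\begin{equation}\label{eq:profile}
\left|\pr(\tau>t)-\Big(2\Phi\Big(\frac{\rho_t}{2}\Big)-1\Big)\right|\leq\frac{C}{\sqrt n}\,(\rho_t\wedge1).
\end{equation}
\end{thm}

By \eqref{eq:Aldous}, no coupling does better at any time. Since $2\Phi(\rho/2)-1$ is comparable to $\rho\wedge1$, Inequality \eqref{eq:profile} says that
\[\pr(\tau>t)=\big(1+O(n^{-1/2})\big)\big(2\Phi(\rho_t/2)-1\big)\]
uniformly in $t$, $g$ and $\tg$. In particular, for any choice of distinct starting points, $\rho_\tau/2$ converges in law, as $n\to\infty$, to the absolute value of a standard Gaussian variable.

We can also identify the best constants in \eqref{eq:rate}. Call $(C_1,C_2)$ admissible on $\Ge_n$ if, for all $g,\tg$, some coupling satisfies \eqref{eq:rate} for all large $t$.

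\begin{cor}\label{cor:constants}
There are numbers $C_1^*(n)$ and $C_2^*(n)$ such that $(C_1,C_2)$ is admissible if and only if $C_1\geq C_1^*(n)$ and $C_2\geq C_2^*(n)$. With these constants, the coupling of Theorem \ref{thm:main} satisfies \eqref{eq:rate} for all $t>0$. Moreover, setting $\kappa_n:=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}$,
\[\frac{\kappa_n}{2}\Big(n-\frac12\Big)\leq C_1^*(n)\leq\frac{\kappa_n}{2}\,n,\qquad C_2^*(n)\leq\sqrt n,\]
and
\[C_1^*(n)=\sqrt{\frac{n}{2\pi}}+O(n^{-1/2}),\qquad C_2^*(n)=\sqrt{\frac n\pi}+O(1).\]
\end{cor}

An advantage of the coupling of \cite{Ben} over the one of \cite{ABBF} is that its coupling time can be compared with exit times. Ours keeps this feature. Let $\|(x,z)\|_{\Ge_n}:=\sqrt{|x|^2+\|z\|_2}$. For a domain $D$, let $\tau_D$ denote the first exit time from $D$, and set $\delta_g:=\inf_{h\notin D}\|g^{-1}\star h\|_{\Ge_n}$.

\begin{thm}\label{thm:exit}
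Let $D\subset\Ge_n$ be a domain, let $g,\tg\in D$ and set $\delta:=\delta_g\wedge\delta_{\tg}$. The coupling of Theorem \ref{thm:main} satisfies
\[\pr\big(\tau>\tau_D(\bbb)\wedge\tau_D(\tbbb)\big)\leq C\left(n\,\frac{|v|}{\delta}+n^{3/2}\,\frac{\|\zeta\|_2}{\delta^2}\right).\]
Neither power of $n$ can be lowered, whatever the coupling.
\end{thm}

The corresponding bound in \cite[Theorem 5.2]{Ben} contains the factors $n^{41/4}\delta_g^{-4}$ and $n^{19/2}\delta_g^{-4}$, and it requires the starting points to be close.

The main idea is the following. The heat kernel at time $1$ is only known as an oscillatory integral, but for large $n$ its logarithmic derivatives are close in $L^2$ to those of
\[\det\Big(\tfrac12I+\tfrac12xx^\top+z\Big)^{-n}.\]
This is Proposition \ref{prop:det}. It allows us to compute with the determinant instead of the kernel.

\begin{NB}
Maximal couplings are known to exist in great generality \cite{Griffeath,Pitman,SS}. The one used here is a continuous time version of Pitman's construction, and what is new is the computation of its rate. It is defined through the heat kernel, whereas the couplings of \cite{BGM,Ben,ABBF} act on Gaussian coefficients of the paths. We do not claim that the error $n^{-1/2}$ in \eqref{eq:profile} is optimal, and we do not obtain closed formulas for $C_1^*(n)$ and $C_2^*(n)$ at fixed $n$. The value $C_2^*(2)=1$ follows from \cite{LN}.
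\end{NB}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} gathers the properties of the heat kernel that we need. The coupling is constructed in Section \ref{sec:coupling}, on Carnot groups of any step. Section \ref{sec:det} compares the heat kernel of $\Ge_n$ with the determinant above. Theorem \ref{thm:main} and Corollary \ref{cor:constants} are proved in Section \ref{sec:rate}, and Theorem \ref{thm:exit} in Section \ref{sec:exit}. Section \ref{sec:gradient} contains the gradient inequalities and the extension to all step $2$ groups.

\section{The heat kernel on Carnot groups}\label{sec:prelim}
\subsection{Carnot groups of any step}
Let $\Ge$ be a Carnot group. We identify it with its Lie algebra $\mathcal V_1\oplus\dots\oplus\mathcal V_m$ through the exponential map, and we fix a Euclidean norm on each layer. The Lebesgue measure is bi-invariant, and $(sV)_{s\in\R}$ is a one-parameter subgroup for each $V\in\Ge$. The dilation $\dil_r$ multiplies $\mathcal V_k$ by $r^k$, and $Q:=\sum_kk\dim\mathcal V_k$.

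Let $\bX_1,\dots,\bX_n$ be the left-invariant vector fields given by an orthonormal basis of $\mathcal V_1$. We write $\nabla F:=(\bX_iF)_i$ and $\Delta:=\sum_i\bX_i^2$. The Brownian motion has generator $\frac12\Delta$ and semi-group $(P_t)_t$. We recall from \cite{FS,VSC} that $\mu_t^g$ has the density
\[p_t(g,h)=t^{-Q/2}\,p\big(\dil_{1/\sqrt t}(g^{-1}\star h)\big),\]
where $p$ is a positive Schwartz function with $p(h^{-1})=p(h)$.

For $V\in\Ge$, define the right-invariant vector field
\[\hV F(h):=\frac{d}{ds}\Big|_{s=0}F\big((sV)\star h\big).\]
It is polynomial, divergence free and linear in $V$. The density of $\mu_1^{sV}$ is $p((-sV)\star\cdot)$. Hence, for every Borel set $A$,
\begin{equation}\label{eq:mprime}
\frac{d}{ds}\mu_1^{sV}(A)=-\int\one_A\big((sV)\star h\big)\,\hV p(h)\,dh.
\end{equation}
Set $d(V):=d_{TV}(\mu_1^0,\mu_1^V)$. By invariance and scaling,
\begin{equation}\label{eq:scaling}
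d_{TV}(\mu_t^g,\mu_t^{\tg})=d\big(\dil_{1/\sqrt t}(g^{-1}\star\tg)\big),
\end{equation}
and this quantity is non-increasing in $t$ by the Markov property. Taylor's formula for $s\mapsto p((-sV)\star\cdot)$ in $L^1(dh)$ gives
\begin{equation}\label{eq:taylor}
\frac12\int|\hV p|-\frac14\int|\hV^2p|\leq d(V)\leq\frac12\int|\hV p|.
\end{equation}

\subsection{Integration by parts on $\Ge_n$}
On $\Ge_n$ we have $Q=n^2$. Put $\mu:=\mu_1^0$ and $\ell:=\log p$. For functions on $\Ge_n$, the symbols $\esp$, $\pr$ and $\|\cdot\|_{L^2}$ refer to $\mu$.

Let $\hat X_i$ be the right-invariant field associated with $(e_i,0)$, and set $\hn F:=(\hat X_iF)_i$. Let $\bZ_{ij}$ be the derivative in the direction $(0,e_i\odot e_j)$, and set $\nv F:=(\bZ_{ij}F)_{i,j}\in\so(n)$. The fields $\bZ_{ij}$ commute with the $\bX_k$, and $[\bX_i,\bX_j]=\bZ_{ij}$. If $\partial F$ denotes the Euclidean gradient in $x$, the group law gives
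\begin{equation}\label{eq:gradients}
\nabla F=\partial F-\tfrac12(\nv F)x,\qquad\hn F=\partial F+\tfrac12(\nv F)x.
\end{equation}
For $V=(v,\zeta)$, we have $\hV F=\langle v,\hn F\rangle+\frac12\langle\zeta,\nv F\rangle_{HS}$.

Let $\mathcal A$ be the algebra of smooth functions whose partial derivatives of all orders $\geq0$ lie in $L^q(\mu)$ for every $q<\infty$. It contains the polynomials, and it contains $\ell$. Indeed, $\ell\in L^q(\mu)$ because $p$ is a Schwartz function. Moreover, under H\"ormander's condition, Malliavin's integration by parts formula expresses each ratio $\partial^\gamma p/p$ as the conditional expectation given $\bbb_1$ of a variable with all moments finite \cite[Sections 2.1 and 2.3]{Nualart}. This justifies all the integrations by parts below.

If $Y$ is a divergence free polynomial field and $F$ is $\mathcal C^1$ with $F,YF\in L^2(\mu)$, then
\begin{equation}\label{eq:ibp}
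\esp[YF]=-\esp[F\,Y\ell].
\end{equation}
Let $\cD:=\sum_ix_i\partial_{x_i}+2\sum_{i<j}z_{ij}\bZ_{ij}$ be the generator of the dilations. Its divergence is $n^2$. The heat equation at time $1$ reads $\Delta p+\cD p+n^2p=0$, that is,
\begin{equation}\label{eq:heat}
\Delta\ell+|\nabla\ell|^2+\cD\ell=-n^2.
\end{equation}
Integrating the equation for $p$ against $F\in\mathcal A$, we obtain
\begin{equation}\label{eq:stationary}
\esp[\cD F]=\esp[\Delta F]=-\esp\langle\nabla\ell,\nabla F\rangle.
\end{equation}
Since $\esp[\cD\ell]=\int\cD p=-n^2$, the choice $F=\ell$ gives the identity of Baudoin and Bonnefont \cite{BB}:
\begin{equation}\label{eq:fisher}
\esp|\nabla\ell|^2=n^2.
\end{equation}

The orthogonal group acts by the automorphisms $O\cdot(x,z):=(Ox,OzO^\top)$, which preserve $p$. Let $F\in\mathcal A$ be invariant under this action. Using diagonal sign matrices, we see that the variables $\hat X_iF$ and $\bZ_{jk}F$, $j<k$, are pairwise orthogonal in $L^2(\mu)$. Using permutation matrices, we then get, for $V=(v,\zeta)$,
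\begin{equation}\label{eq:isotropy}
\esp[(\hV F)^2]=\frac{|v|^2}{n}\,\esp|\hn F|^2+\frac{\|\zeta\|_2^2}{n(n-1)}\,\esp\|\nv F\|_{HS}^2.
\end{equation}
Finally, if $F(h^{-1})=F(h)$ for all $h$, then $\hn F(h)=-\nabla F(h^{-1})$. In that case $|\hn F|$ and $|\nabla F|$ have the same law.

\section{The non co-adapted coupling}\label{sec:coupling}
In this section $\Ge$ is any Carnot group and $g\neq\tg$. The two motions will meet when they first reach the set where the two heat kernels agree. The idea comes from Pitman \cite{Pitman}; the same set appears in \cite{BK} for Markovian maximal couplings. For a Brownian motion $\bbb$ started at $g$, define
\[\Lambda_t:=\frac{p_t(\tg,\bbb_t)}{p_t(g,\bbb_t)},\qquad\tau:=\inf\{t>0\,|\,\Lambda_t=1\},\qquad\mathcal G_t:=\sigma(\bbb_s,\ s\geq t).\]
Define $\tilde\tau$ in the same way for a Brownian motion $\tbbb$ started at $\tg$, with the roles of $g$ and $\tg$ exchanged.

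\begin{prop}\label{prop:coupling}
Almost surely $0<\tau<\infty$, and for all $t>0$,
\begin{equation}\label{eq:doob}
\pr(\tau>t\,|\,\mathcal G_t)=(1-\Lambda_t)_+.
\end{equation}
The two motions can be coupled so that $\tau=\tilde\tau$, $\bbb_t\neq\tbbb_t$ for $t<\tau$, and $\bbb_t=\tbbb_t$ for $t\geq\tau$. This coupling is successful and maximal.
\end{prop}

\begin{proof}
By the Markov property, $\Lambda_t$ is the density of the law of $(\tbbb_s)_{s\geq t}$ with respect to the law of $(\bbb_s)_{s\geq t}$. Thus $(\Lambda_t)_{t>0}$ is a positive continuous backward martingale for $(\mathcal G_t)_t$, and it converges a.s.\ as $t\downarrow0$. The limit is $0$, because $\esp[\Lambda_t\wedge1]=1-d_{TV}(\mu_t^g,\mu_t^{\tg})$ tends to $0$. Hence $\tau>0$ and $\{\tau\leq t\}=\{\sup_{0<s\leq t}\Lambda_s\geq1\}$.

On the event $\{\Lambda_t<1\}$, run the martingale backward from time $t$ and stop it when it reaches $1$. The stopped martingale is bounded and its terminal value is $\one_{\{\tau\leq t\}}$. This proves \eqref{eq:doob}. It follows that
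\begin{equation}\label{eq:min}
\pr(\tau\leq t,\ \bbb_t\in dh)=\big(p_t(g,h)\wedge p_t(\tg,h)\big)\,dh.
\end{equation}
So $\pr(\tau>t)=d_{TV}(\mu_t^g,\mu_t^{\tg})$, which tends to $0$ as $t\to\infty$ by \eqref{eq:scaling} and \eqref{eq:taylor}.

Now $\tau$ is also a stopping time for the forward filtration. For $\psi\in\mathcal C_c^\infty((0,\infty)\times\Ge)$, It\^o's formula and \eqref{eq:min} give
\begin{align*}
\esp[\psi(\tau,\bbb_\tau)]&=-\esp\int_\tau^\infty(\partial_t+\tfrac12\Delta)\psi(t,\bbb_t)\,dt\\
&=-\int_0^\infty\!\!\int(\partial_t+\tfrac12\Delta)\psi(t,h)\,\big(p_t(g,h)\wedge p_t(\tg,h)\big)\,dh\,dt.
\end{align*}
The last expression is symmetric in $g$ and $\tg$. Therefore $(\tau,\bbb_\tau)$ and $(\tilde\tau,\tbbb_{\tilde\tau})$ have the same law.

We now build the coupling. Given $\bbb$, draw the path of $\tbbb$ up to $\tilde\tau$ from its conditional law given $(\tilde\tau,\tbbb_{\tilde\tau})=(\tau,\bbb_\tau)$. Then set $\tbbb_t:=\bbb_t$ for $t\geq\tau$. The stopped path has the right law, so $\tbbb$ is a Brownian motion by the strong Markov property. For $0<t<\tau$, the function $p_t(g,\cdot)-p_t(\tg,\cdot)$ is positive at $\bbb_t$ and negative at $\tbbb_t$. Hence $\tau$ is the coupling time.
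\end{proof}

If we do not track the constants, the rate of this coupling is easy to find in any step.

\begin{cor}\label{cor:anystep}
Write $g^{-1}\star\tg=V_1+\dots+V_m$ with $V_k\in\mathcal V_k$, and set $r_t:=\sum_k|V_k|\,t^{-k/2}$. There are constants $c_\Ge,C_\Ge>0$, depending only on $\Ge$, such that $c_\Ge(r_t\wedge1)\leq\pr(\tau>t)\leq C_\Ge\,r_t$ for all $t>0$.
\end{cor}

\begin{proof}
The map $V\mapsto\int|\hV p|$ is a norm. Indeed, $\hV p=0$ would make $p$ constant on the line $\R V$, which is impossible for $V\neq0$. Also, $\int|\hV^2p|$ is bounded by a multiple of the square of this norm. So \eqref{eq:scaling} and \eqref{eq:taylor} give the upper bound. They also give the lower bound when $r_t\leq r_*$, for some $r_*=r_*(\Ge)>0$. If $r_t>r_*$, choose $t'>t$ with $r_{t'}=r_*$ and use $\pr(\tau>t)\geq\pr(\tau>t')$.
\end{proof}

\section{Comparison between the heat kernel and a determinant}\label{sec:det}
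\subsection{The estimates}
We return to $\Ge_n$ and set
\[N(x,z):=\tfrac12I+\tfrac12xx^\top+z,\qquad K:=N^{-1},\qquad\ph:=\log\det N.\]
Since $\langle Ny,y\rangle\geq\frac12|y|^2$, we have $\det N>0$ and $\|K\|_{op}\leq2$. The function $\ph$ belongs to $\mathcal A$ and is invariant under the orthogonal group. It is also invariant under $h\mapsto h^{-1}$, which changes $N$ into $N^\top$.

\begin{prop}\label{prop:det}
For every $n\geq2$:
\begin{gather}
\esp|\nabla(\ell+n\ph)|^2=\esp|\hn(\ell+n\ph)|^2\leq n,\label{eq:hor}\\
\esp\|\nv(\ell+n\ph)\|_{HS}^2\leq36\,n^2,\label{eq:vert}\\
\esp\|\nv\ell\|_{HS}^2\leq4n^2(n-1).\label{eq:vertfisher}
\end{gather}
\end{prop}

The first bound should be compared with \eqref{eq:fisher}, and the second with the third. In each case the correction $n\ph$ gains a factor of order $n$.

The proof uses two algebraic lemmas, which are proved in Subsection \ref{subsec:lemmas}. Put
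\[a:=Kx,\qquad b:=K^\top x,\qquad w:=\langle x,Kx\rangle.\]

\begin{lemme}\label{lem:algebra}
We have $\nabla\ph=a$, $\hn\ph=b$, $\nv\ph=K^\top-K$ and $\bX_iK=-a\,e_i^\top K$. Moreover,
\begin{gather}
\Delta\ph=\Tr K-|a|^2,\qquad\cD\ph=2n-\Tr K,\label{eq:phi}\\
|a|^2=|b|^2=1-(1-w)^2\leq1,\qquad K^\top a=a+(1-w)b.\label{eq:ab}
\end{gather}
\end{lemme}

The second lemma controls the vertical gradient of an invariant function, in one direction, by its horizontal gradients.

\begin{lemme}\label{lem:rotation}
If $F$ is smooth and invariant under the orthogonal group, then
\[|(\nv F)\,a|\leq3|\nabla F|+2|\hn F|.\]
\end{lemme}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Let $\lambda:=\esp|a|^2\leq1$. By \eqref{eq:stationary} and \eqref{eq:phi}, we have $2n-\esp\Tr K=\esp\Tr K-\lambda$. Hence
\begin{equation}\label{eq:trace}
\esp\Tr K=n+\frac\lambda2,\qquad-\esp\langle\nabla\ell,a\rangle=\esp[\Delta\ph]=n-\frac\lambda2.
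\end{equation}
Together with \eqref{eq:fisher}, this gives
\[\esp|\nabla\ell+na|^2=n^2-2n\Big(n-\frac\lambda2\Big)+n^2\lambda=n\lambda-n^2(1-\lambda).\]
This proves \eqref{eq:hor}. Since the left-hand side is non-negative, we also get
\begin{equation}\label{eq:w}
\esp[(1-w)^2]=1-\lambda\leq\frac1{n+1}.
\end{equation}

We prove the two vertical bounds together. Let $\alpha\in\{0,n\}$ and set
\[u:=\ell+\alpha\ph,\qquad R:=\nv u,\qquad r^2:=\esp\|R\|_{HS}^2,\qquad|\nabla R|^2:=\sum_k\|\bX_kR\|_{HS}^2.\]

We first bound $r$ in terms of $\nabla R$. As $R_{ij}=[\bX_i,\bX_j]u$ is skew-symmetric, $\frac12\|R\|_{HS}^2=\sum_{i,j}R_{ij}\bX_i\bX_ju$. By \eqref{eq:ibp},
\[\frac{r^2}2=-\esp\sum_{i,j}(\bX_iR_{ij})(\bX_ju)-\esp\langle\nabla\ell,R\nabla u\rangle.\]
Since $\nabla\ell=\nabla u-\alpha a$, we have $\langle\nabla\ell,R\nabla u\rangle=\alpha\langle Ra,\nabla u\rangle$. Moreover, by the Cauchy--Schwarz inequality and skew-symmetry,
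\[\sum_j\Big(\sum_{i\neq j}\bX_iR_{ij}\Big)^2\leq(n-1)\sum_{i\neq j}(\bX_iR_{ij})^2\leq\frac{n-1}2|\nabla R|^2.\]
Therefore
\begin{equation}\label{eq:step1}
\frac{r^2}2\leq\|\nabla u\|_{L^2}\left(\sqrt{\frac{n-1}2\,\esp|\nabla R|^2}+\alpha\|Ra\|_{L^2}\right).
\end{equation}

Next we compute $\esp|\nabla R|^2$. By \eqref{eq:heat} and \eqref{eq:phi}, the function $\Delta u+\cD u+|\nabla\ell|^2+\alpha|\nabla\ph|^2$ is constant. We apply $\nv$, using $\bZ_{ij}\cD=\cD\bZ_{ij}+2\bZ_{ij}$ and $\nv\ell=R-\alpha\nv\ph$. This yields
\begin{equation}\label{eq:Req}
\Delta R+\cD R+2R+2\sum_k(\bX_k\ell)\,\bX_kR+2\alpha\sum_ky_k\bX_k(K^\top-K)=0,
\end{equation}
where $y:=a-\nabla\ell=(\alpha+1)a-\nabla u$. By Lemma \ref{lem:algebra} and the identity $a\odot a=0$,
\[\sum_ky_k\bX_k(K^\top-K)=a\odot K^\top y=a\odot\eta,\qquad\eta:=(\alpha+1)(1-w)b-K^\top\nabla u.\]
Take the scalar product of \eqref{eq:Req} with $R$. With $F:=\|R\|_{HS}^2$, and since $\langle R,a\odot\eta\rangle_{HS}=-2\langle Ra,\eta\rangle$, we find
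\[\tfrac12\Delta F-|\nabla R|^2+\tfrac12\cD F+2F+\langle\nabla\ell,\nabla F\rangle-4\alpha\langle Ra,\eta\rangle=0.\]
By \eqref{eq:stationary}, the three terms containing derivatives of $F$ cancel in expectation. Hence
\begin{equation}\label{eq:step2}
\esp|\nabla R|^2=2r^2-4\alpha\,\esp\langle Ra,\eta\rangle.
\end{equation}

For $\alpha=0$, Relations \eqref{eq:fisher}, \eqref{eq:step1} and \eqref{eq:step2} give $r^2/2\leq n\sqrt{n-1}\,r$. This is \eqref{eq:vertfisher}.

For $\alpha=n$, Inequality \eqref{eq:hor} and Lemma \ref{lem:rotation} give $\|Ra\|_{L^2}\leq5\sqrt n$. By \eqref{eq:hor} and \eqref{eq:w}, $\|\eta\|_{L^2}\leq\sqrt{n+1}+2\sqrt n\leq4\sqrt n$. Thus $\esp|\nabla R|^2\leq2r^2+80n^2$, and \eqref{eq:step1} becomes
\[\frac{r^2}2\leq n\sqrt{r^2+40n^2}+5n^2.\]
This forces $r\leq6n$, which is \eqref{eq:vert}.
\end{proof}

\begin{NB}
The case $\alpha=0$ is in the spirit of the curvature-dimension inequalities of Baudoin and Garofalo \cite{BG}. The value of $\esp\Tr K$ in \eqref{eq:trace} agrees with the Cauchy limit law for the singular values of the L\'evy area, due to Dela Cruz and Oberhauser \cite{DO}. We do not use their result.
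\end{NB}

\subsection{Proofs of the Lemmas}\label{subsec:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:algebra}]
The group law gives
\[\bX_iN=xe_i^\top,\qquad\hat X_iN=e_ix^\top,\qquad\bZ_{ij}N=e_i\odot e_j,\qquad\cD N=2N-I.\]
For any vector field $Y$, we have $Y\ph=\Tr(K\,YN)$ and $YK=-K(YN)K$. The first-order formulas follow. Next, $\bX_ia=Ke_i-a_ia$, which gives $\Delta\ph$.

Since $N+N^\top=I+xx^\top$, we have $K+K^\top=K^\top(I+xx^\top)K=K^\top K+bb^\top$. Applying this identity to $x$ gives $a+b=K^\top a+wb$. Taking the scalar product with $x$ gives $2w=|a|^2+w^2$. Exchanging $K$ and $K^\top$ gives the same relation for $|b|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rotation}]
Let $R:=\nv F$. For $\Omega\in\so(n)$, differentiate $F(e^{s\Omega}\cdot h)=F(h)$ at $s=0$:
\[0=\langle\partial F,\Omega x\rangle+\tfrac12\langle R,\Omega z-z\Omega\rangle_{HS}=\tfrac12\big\langle\partial F\odot x-(Rz-zR),\,\Omega\big\rangle_{HS}.\]
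Hence $Rz-zR=\partial F\odot x$. With \eqref{eq:gradients}, this gives
\[RN-NR=(\hn F)\,x^\top-x\,(\nabla F)^\top.\]
Multiply by $K$ on both sides and apply the result to $x$:
\[KRx-Ra=w\,K\hn F-\langle a,\nabla F\rangle\,a.\]
By \eqref{eq:gradients} again, $Rx=\hn F-\nabla F$. Therefore
\[Ra=(1-w)K\hn F-K\nabla F+\langle a,\nabla F\rangle\,a.\]
We conclude with $|1-w|\leq1$, $|a|\leq1$ and $\|K\|_{op}\leq2$.
\end{proof}

\section{The coupling rate on $\Ge_n$}\label{sec:rate}
For $V=(v,\zeta)$, write $\|V\|^2:=|v|^2+\|\zeta\|_{HS}^2$. By \eqref{eq:isotropy}, \eqref{eq:fisher} and \eqref{eq:vertfisher},
\begin{equation}\label{eq:score}
\esp[(\hV\ell)^2]\leq n|v|^2+4n\|\zeta\|_2^2\leq2n\|V\|^2.
\end{equation}
Note also that $\rho_t=\sqrt n\,\|\dil_{1/\sqrt t}(g^{-1}\star\tg)\|$.

\subsection{Gaussian approximation of the logarithmic derivative}
In this subsection and the next one, we fix $V$ with $\|V\|^2=1/n$ and we set
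\[\eps:=n^{-1/2},\qquad S:=-\hV\ell,\qquad T:=n\hV\ph.\]
We denote by $\xi$ a standard Gaussian variable.

\begin{lemme}\label{lem:stein}
We have
\[\|S\|_{L^2}\leq\sqrt2,\qquad\|S-T\|_{L^2}\leq6\eps,\qquad\sup|\hV^2T|\leq C\eps,\qquad\|\hV T-1\|_{L^2}\leq C\eps.\]
Moreover, for every $1$-Lipschitz function $\psi:\R\to\R$,
\begin{equation}\label{eq:W1}
|\esp\psi(S)-\esp\psi(\xi)|\leq C\eps.
\end{equation}
\end{lemme}

\begin{proof}
The first bound is \eqref{eq:score}. Since $S-T=-\hV(\ell+n\ph)$, Formula \eqref{eq:isotropy} and Proposition \ref{prop:det} give
\[\esp[(S-T)^2]\leq|v|^2+\frac{36n}{n-1}\|\zeta\|_2^2\leq36\|V\|^2,\]
which is the second bound.

Let $M:=\hV N=vx^\top+\zeta$. Then $\hV M=vv^\top$, so
\[\hV^2\ph=\langle v,Kv\rangle-\Tr\big((MK)^2\big),\qquad\hV^3\ph=-3\langle v,KMKv\rangle+2\Tr\big((MK)^3\big).\]
As $MK=vb^\top+\zeta K$, we have $\|MK\|_{HS}\leq|v|+2\|\zeta\|_{HS}\leq\sqrt5\,\|V\|$. Thus, at every point and for every $V$,
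\begin{equation}\label{eq:pointwise}
|\hV^2\ph|\leq7\|V\|^2,\qquad|\hV^3\ph|\leq36\|V\|^3.
\end{equation}
This gives the third bound. It also gives the fourth one for $n\leq4$.

Assume now $n\geq5$. For $h\in\Ge_n$, let $q_h$ be the quadratic form $V\mapsto\hV^2\ph(h)$. Since $\ph$ and $\mu$ are invariant, $\hV^2\ph$ has the same law as $q_h(O\cdot V)$, where $h$ has law $\mu$ and $O$ is an independent Haar distributed element of $SO(n)$. By \eqref{eq:pointwise}, the map $O\mapsto q_h(O\cdot V)$ is $C\|V\|^2$-Lipschitz for the Hilbert--Schmidt norm. An $L$-Lipschitz function on $SO(n)$ has variance at most $CL^2/n$ \cite[Theorem 5.17]{Meckes}. So, for each $h$, the variance in $O$ is at most $C\|V\|^4/n$.

We compute the mean in $O$. Because $n\geq5$, the sign matrices of determinant $1$ show that the coordinates of $O\cdot V$ are pairwise orthogonal in $L^2$. The horizontal ones have second moment $|v|^2/n$, and the vertical ones $\|\zeta\|_{HS}^2/(n(n-1))$. The formula for $\hV^2\ph$ gives
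\[\hat X_i^2\ph=K_{ii}-b_i^2,\qquad\bZ_{ij}^2\ph=2K_{ii}K_{jj}-K_{ij}^2-K_{ji}^2\quad(i\neq j).\]
Hence the mean is
\[\bar q_h=|v|^2\,\frac{\Tr K-|b|^2}{n}+\|\zeta\|_{HS}^2\,\frac{(\Tr K)^2-\|K\|_{HS}^2}{n(n-1)}.\]
Since $|\Tr K|\leq2n$, $\|K\|_{HS}^2\leq4n$ and $|b|\leq1$, we get
\[\big|\bar q_h-\|V\|^2\big|\leq C\|V\|^2\,\frac{|\Tr K-n|+1}{n}.\]

It remains to control $\Tr K-n$. For the Brownian motion started at $0$, we have $N(\bbb_1)=\frac12I+\int_0^1X_s\circ dX_s^\top$, where the integral is in the Stratonovich sense. The Malliavin derivative of $\Tr K(\bbb_1)$ at time $s$ is therefore $-K^2X_s-(K^2)^\top(X_1-X_s)$. Its norm is at most $4(|X_s|+|X_1-X_s|)$. The Poincar\'e inequality on the Wiener space gives $\mathrm{Var}(\Tr K)\leq32n$. With \eqref{eq:trace}, we get $\|\Tr K-n\|_{L^2}\leq C\sqrt n$. Altogether, $\big\|\hV^2\ph-\|V\|^2\big\|_{L^2}\leq C\eps\|V\|^2$. Multiplying by $n$ gives the fourth bound.

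For \eqref{eq:W1} we use Stein's method. There is a $\mathcal C^1$ function $\chi$ with $\chi'(y)-y\chi(y)=\psi(y)-\esp\psi(\xi)$, $|\chi|\leq2$ and $|\chi'|\leq1$ \cite[Lemma 2.4]{CGS}. By \eqref{eq:ibp}, $\esp[\chi'(T)\hV T]=\esp[S\chi(T)]$. Hence
\[|\esp\psi(T)-\esp\psi(\xi)|=\big|\esp[(1-\hV T)\chi'(T)]+\esp[(S-T)\chi(T)]\big|\leq C\eps.\]
Finally, $|\esp\psi(S)-\esp\psi(T)|\leq6\eps$.
\end{proof}

\subsection{From infinitesimal to finite displacements}
\begin{prop}\label{prop:profile}
For all $\rho>0$,
\[d(\rho V)\leq2\Phi(\rho/2)-1+C\eps\,(\rho\wedge1).\]
If $\rho\leq2n^{1/4}$, we also have
\[d(\rho V)\geq2\Phi(\rho/2)-1-C\eps\,(\rho\wedge1).\]
\end{prop}

\begin{proof}
We use two elementary facts. First, $\esp(\xi+y)_+=\Phi'(y)+y\Phi(y)$ for all $y\in\R$. Second, for $0\leq y_0\leq y_1$,
\begin{equation}\label{eq:dawson}
e^{-y_1^2/2}\int_{y_0}^{y_1}e^{y^2/2}\,dy\leq(y_1-y_0)\wedge2,
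\end{equation}
because $y_1^2-y^2\geq(y_1-y)^2$ on the interval of integration.

\emph{Upper bound.} We compare with the Gaussian case through a differential inequality, in the spirit of Bakry and Ledoux \cite{BL}. Let $A$ be a Borel set with $0<\mu(A)<1$, and put $m(s):=\mu_1^{sV}(A)\in(0,1)$. By \eqref{eq:mprime} and \eqref{eq:W1}, for every $y\in\R$,
\begin{equation}\label{eq:ode}
m'(s)+y\,m(s)=\esp\big[(S+y)\one_A((sV)\star\cdot)\big]\leq\esp(S+y)_+\leq\Phi'(y)+y\Phi(y)+C\eps.
\end{equation}
Define $s_0\in[0,\rho]$ as follows. If $m(0)\geq\frac12$, take $s_0=0$. If $m(0)<\frac12$ and $m(\rho)\leq\frac12$, take $s_0=\rho$. Otherwise, choose $s_0$ with $m(s_0)=\frac12$. Set
\[y(s):=\Phi^{-1}(m(s_0))+s-s_0,\qquad\theta(s):=m(s)-\Phi(y(s)).\]
Then $\theta(s_0)=0$, $y\leq0$ on $[0,s_0)$, and $y\geq0$ on $(s_0,\rho]$. Inequality \eqref{eq:ode} with $y=y(s)$ reads $(e^{y^2/2}\theta)'\leq C\eps\,e^{y^2/2}$. We integrate it on $[s_0,\rho]$ and on $[0,s_0]$. By \eqref{eq:dawson}, both $\theta(\rho)$ and $-\theta(0)$ are at most $C\eps(\rho\wedge1)$. Since $\Phi(y+\rho)-\Phi(y)\leq2\Phi(\rho/2)-1$ for all $y$, we get
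\[m(\rho)-m(0)\leq2\Phi(\rho/2)-1+C\eps\,(\rho\wedge1).\]
It remains to take the supremum over $A$.

\emph{Lower bound.} We test on the set $\{T\leq0\}$. Write $T_s(h):=T((sV)\star h)$. For $0\leq s\leq n^{1/4}$, put
\[k(s):=\pr(T_s\leq0),\qquad U:=S+s,\qquad W:=|T_s-U|.\]
By Taylor's formula, $|T_s-T-s\hV T|\leq\frac{s^2}2\sup|\hV^2T|$. So Lemma \ref{lem:stein} gives $\|W\|_{L^2}\leq C\eps(1+s^2)$, and in particular $\|W\|_{L^2}\leq C$.

Let $E$ be the event that exactly one of the inequalities $T_s\leq0$ and $U\leq0$ holds. By \eqref{eq:mprime},
\[k'(s)+s\,k(s)=\esp[U\one_{\{T_s\leq0\}}]=-\esp(-U)_++\esp[|U|\one_E].\]
On $E$ we have $|U|\leq W$, and hence $s\leq|S|+W$. Therefore
\[(1+s)\,\esp[|U|\one_E]\leq\esp\big[W(1+|S|+W)\big]\leq C\eps(1+s^2).\]
By \eqref{eq:W1}, $\esp(-U)_+\geq\Phi'(s)-s\Phi(-s)-C\eps$. The function $\theta(s):=k(s)-\Phi(-s)$ thus satisfies $\theta'+s\theta\leq C\eps(1+s)$. Integrate this inequality, using \eqref{eq:dawson} and $e^{-s^2/2}\int_0^sye^{y^2/2}dy\leq s\wedge1$. We obtain
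\[k(s)\leq\Phi(-s)+\big(k(0)-\tfrac12\big)e^{-s^2/2}+C\eps\,(s\wedge1).\]
The same argument, applied to $-V$ and with strict inequalities, gives the same bound for $\tilde k(s):=\pr(T_{-s}>0)$. As $k(0)+\tilde k(0)=1$, the middle terms cancel when we add the two bounds. Hence
\[d(2sV)=d_{TV}(\mu_1^{-sV},\mu_1^{sV})\geq1-k(s)-\tilde k(s)\geq2\Phi(s)-1-C\eps\,(s\wedge1).\]
Take $s=\rho/2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:constants}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $g\neq\tg$. We use the coupling of Proposition \ref{prop:coupling}, which is successful and maximal. The upper bound in \eqref{eq:twosided} follows from \eqref{eq:scaling}, \eqref{eq:taylor} and \eqref{eq:score}, since $\int|\hV p|=\esp|\hV\ell|\leq\|\hV\ell\|_{L^2}$.

By \eqref{eq:scaling}, $\pr(\tau>t)=d(\rho_tV)$ for some $V$ with $\|V\|^2=1/n$. Proposition \ref{prop:profile} therefore gives \eqref{eq:profile}, except for the lower bound when $\rho_t>2n^{1/4}$. In that case, choose $t'>t$ with $\rho_{t'}=2n^{1/4}$. Then
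\[\pr(\tau>t)\geq\pr(\tau>t')\geq1-2\Phi(-n^{1/4})-Cn^{-1/2}\geq1-(C+1)n^{-1/2},\]
which completes the proof of \eqref{eq:profile}.

By concavity, $2\Phi(\rho/2)-1\geq(2\Phi(1/2)-1)(\rho\wedge1)$. So \eqref{eq:profile} implies the lower bound in \eqref{eq:twosided} for all $n$ larger than a universal integer. Corollary \ref{cor:anystep} covers the finitely many remaining ranks.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constants}]
Define
\begin{equation}\label{eq:defC}
C_1^*(n):=\frac12\,\esp|\hat X_1\ell|,\qquad C_2^*(n):=\frac12\sup_{\|\zeta\|_2=1}\esp\Big|\sum_{i<j}\zeta_{ij}\bZ_{ij}\ell\Big|.
\end{equation}
By \eqref{eq:taylor}, the triangle inequality and orthogonal invariance, $d((v,\zeta))\leq C_1^*(n)|v|+C_2^*(n)\|\zeta\|_2$. So the maximal coupling satisfies \eqref{eq:rate} with these constants for all $t>0$.

Conversely, let $(C_1,C_2)$ be admissible. Take $\zeta=0$ and let $t\to\infty$. Then \eqref{eq:Aldous}, \eqref{eq:scaling} and the lower bound in \eqref{eq:taylor} give $C_1\geq C_1^*(n)$. Taking $v=0$ gives $C_2\geq C_2^*(n)$.

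The law of $\hn\ell$ is rotation invariant, and $\kappa_n$ is the mean absolute value of a coordinate of a uniform unit vector. Hence $C_1^*(n)=\frac{\kappa_n}2\esp|\nabla\ell|$. By $|a|\leq1$, \eqref{eq:trace} and \eqref{eq:fisher},
\[n-\tfrac12\leq-\esp\langle\nabla\ell,a\rangle\leq\esp|\nabla\ell|\leq n.\]
The expansion of $C_1^*(n)$ follows from $\kappa_n=\sqrt{2/(\pi n)}\,(1+O(1/n))$.

The bound $C_2^*(n)\leq\sqrt n$ follows from \eqref{eq:score}. Finally, for $\|\zeta\|_2=1$, apply \eqref{eq:W1} with $V=(0,\zeta/\sqrt{2n})$ and $\psi(y)=|y|$. We get $C_2^*(n)=\frac12\sqrt{2n}\big(\sqrt{2/\pi}+O(n^{-1/2})\big)$.
\end{proof}

\section{Coupling before the exit from a domain}\label{sec:exit}
\begin{proof}[Proof of Theorem \ref{thm:exit}]
The coupling is symmetric in $g$ and $\tg$, so it suffices to bound $\pr(\tau>\tau_D(\bbb))$. We may assume $g\neq\tg$ and $\delta<\infty$. For $k\in\mathbb Z$, set $t_k:=2^k\delta^2/n$ and
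\[F_k:=\Big\{\sup_{t_k\leq s\leq t_{k+1}}\|g^{-1}\star\bbb_s\|_{\Ge_n}\geq\delta\Big\}\in\mathcal G_{t_k}.\]
If $t_k\leq\tau_D(\bbb)\leq t_{k+1}$ and $\tau>\tau_D(\bbb)$, then $F_k$ occurs and $\tau>t_k$. By \eqref{eq:doob},
\begin{equation}\label{eq:dyadic}
\pr(\tau>\tau_D(\bbb))\leq\sum_{k\in\mathbb Z}\esp\big[(1-\Lambda_{t_k})_+\one_{F_k}\big]\leq\sum_{k\in\mathbb Z}\|(1-\Lambda_{t_k})_+\|_{L^2}\sqrt{\pr(F_k)}.
\end{equation}

Let $V:=\dil_{1/\sqrt t}(g^{-1}\star\tg)$. Since $(1-\Lambda_t)_+\leq2|1-\sqrt{\Lambda_t}|$, Inequality \eqref{eq:score} gives
\[\|(1-\Lambda_t)_+\|_{L^2}\leq2\big\|\sqrt{p((-V)\star\cdot)}-\sqrt p\,\big\|_{L^2(dh)}\leq2\|\hV\sqrt p\,\|_{L^2(dh)}=\|\hV\ell\|_{L^2}\leq\sqrt2\,\rho_t.\]
Moreover,
\[\rho_{t_k}\leq2^{-k/2}\,\frac{n|v|}{\delta}+2^{-k}\,\frac{\sqrt2\,n^{3/2}\|\zeta\|_2}{\delta^2}.\]

Write $g^{-1}\star\bbb_s=(X_s,z_s)$. Minkowski's inequality, applied to the sums of the squared coordinates, and Doob's inequality give
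\[\esp\sup_{s\leq t}|X_s|^8\leq C(nt)^4,\qquad\esp\sup_{s\leq t}\|z_s\|_2^4\leq C(nt)^4.\]
By Markov's inequality, $\pr(F_k)\leq C(2^{4k}\wedge1)$. The series $\sum_{k\in\mathbb Z}(2^{-k/2}+2^{-k})(2^{2k}\wedge1)$ converges, so \eqref{eq:dyadic} gives the announced bound.

We turn to optimality. Let $c_0\leq1$ be the constant in the lower bound of \eqref{eq:twosided}, and set $A:=2e/c_0$. Take $D:=\{h\,|\,\|g^{-1}\star h\|_{\Ge_n}<1\}$ and $t:=A/n$. The Chernoff bound for the chi-square law gives
\[\pr(\tau_D(\bbb)>t)\leq\pr(|X_t|<1)\leq(e/A)^{n/2}\leq c_0/2.\]
Choose either $|v|=\sqrt A/n$ and $\zeta=0$, or $v=0$ and $\|\zeta\|_2=A/n^{3/2}$. In both cases $\rho_t\geq1$. By \eqref{eq:Aldous}, every coupling satisfies $\pr(\tau>t)\geq c_0$, and hence $\pr(\tau>\tau_D(\bbb))\geq c_0/2$. Finally, $\|h\star h'\|_{\Ge_n}\leq\frac32(\|h\|_{\Ge_n}+\|h'\|_{\Ge_n})$, so $\delta\geq\frac12$ for large $n$. The exponents $1$ and $3/2$ therefore cannot be decreased.
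\end{proof}

\section{Gradient estimates}\label{sec:gradient}
\subsection{The heat semi-group}
\begin{cor}\label{cor:semigroup}
For every bounded measurable function $f$ on $\Ge_n$ and every $t>0$, we have at every point
\[|\nabla P_tf|\leq\frac{2C_1^*(n)}{\sqrt t}\|f\|_\infty,\qquad\|\nv P_tf\|_2\leq\frac{2C_2^*(n)}{t}\|f\|_\infty.\]
Both constants are optimal.
\end{cor}

\begin{proof}
By invariance and scaling, we may work at the point $0$ and at time $1$. There, $\frac{d}{ds}\big|_{s=0}P_1f(sV)=-\int f\,\hV p$. The supremum of this quantity over $\|f\|_\infty\leq1$ is $\esp|\hV\ell|$. We conclude with \eqref{eq:defC}.
\end{proof}

These bounds pass to every step $2$ group. Let $\Ge$ be a step $2$ Carnot group of rank $n$, and let $d_{cc}$ be its Carnot--Carath\'eodory distance. There is a surjective morphism $\phi:\Ge_n\to\Ge$ which maps the fields $\bX_i$ of $\Ge_n$ to those of $\Ge$, and hence Brownian motions to Brownian motions \cite[Proposition 4.1]{Ben}.

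\begin{cor}
Let $g,\tg\in\Ge$, and let $(v,\zeta)\in\Ge_n$ satisfy $\phi(v,\zeta)=g^{-1}\star\tg$. The coupling of Proposition \ref{prop:coupling} on $\Ge$ satisfies, for all $t>0$,
\[\pr(\tau>t)\leq\min\left(C_1^*(n)\frac{|v|}{\sqrt t}+C_2^*(n)\frac{\|\zeta\|_2}{t},\ \ C_1^*(n)\frac{d_{cc}(g,\tg)}{\sqrt t}\right).\]
\end{cor}

\begin{proof}
The coupling is maximal, and taking images under $\phi$ does not increase the total variation distance. This gives the first bound. For the second one, let $f=\one_A-\frac12$ with $A\subset\Ge$ Borel. Since $(P_tf)\circ\phi=P_t(f\circ\phi)$, Corollary \ref{cor:semigroup} gives $|\nabla P_tf|\leq C_1^*(n)/\sqrt t$ on $\Ge$. Integrate along horizontal curves from $g$ to $\tg$, then take the supremum over $A$.
\end{proof}

\subsection{Harmonic functions}
\begin{cor}
Let $D\subset\Ge_n$ be a bounded domain, and let $f\in\mathcal C(\bar D)\cap\mathcal C^2(D)$ satisfy $\Delta f=0$ on $D$. Then, for all $g\in D$,
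\[|\nabla f(g)|\leq\frac{Cn}{\delta_g}\osc_Df,\qquad\|\nv f(g)\|_2\leq\frac{Cn^{3/2}}{\delta_g^2}\osc_Df,\]
where $\osc_Df:=\sup_Df-\inf_Df$.
\end{cor}

\begin{proof}
By It\^o's formula, $f(g)-f(\tg)=\esp\big[f(\bbb_{\tau_D(\bbb)})-f(\tbbb_{\tau_D(\tbbb)})\big]$. The two exit points coincide when $\tau\leq\tau_D(\bbb)\wedge\tau_D(\tbbb)$. Hence
\[|f(g)-f(\tg)|\leq\pr\big(\tau>\tau_D(\bbb)\wedge\tau_D(\tbbb)\big)\osc_Df.\]
Apply Theorem \ref{thm:exit} with $\tg=g\star(sv,0)$, and then with $\tg=g\star(0,s\zeta)$. Divide by $s$ and let $s\downarrow0$, noting that $\delta_{\tg}\to\delta_g$.
\end{proof}

\end{document}
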